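# A short proof of Gielen's lower bound for the canonical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gielen bounded from below the canonical dimension of a representation of a split $p$-adic group compactly induced from a compact open subgroup. We prove this theorem by counting translates of one function that have disjoint supports. The proof works over every coefficient field. It does not use the building, Mackey's formula or the local character expansion, and it improves the bound in all five exceptional types.

## 1. Results

Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$, uniformizer $\varpi$, and residue field of order $q$ and characteristic $p$. Let $\mathbf G$ be a split almost simple group, taken with its Chevalley model. Put
$$G=\mathbf G(F),\qquad K_0=\mathbf G(\mathcal O),\qquad K_r=\ker\big(K_0\to\mathbf G(\mathcal O/\varpi^r)\big).$$
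Let $T$ be the standard split maximal torus and $\Phi$ the root system. Write $\theta$ for the highest root, $2\rho$ for the sum of the positive roots, and $h^\vee=1+\langle\rho,\theta^\vee\rangle$ for the dual Coxeter number.

Let $k$ be any field. The *canonical dimension* of a nonzero smooth $k$-representation $V$ of $G$ is
$$\operatorname{cdim}V=\limsup_{r\to\infty}\frac{\log_q\dim V^{K_r}}{r}\in[0,\infty].$$
In [Gi] any Moy–Prasad filtration $P_{x,r}$ is allowed in place of $K_r$. This gives the same number: after conjugating $x$ into the standard apartment, a comparison of generators gives $K_{r+c}\subset P_{x,r}\subset K_{r-c}$ for a constant $c$ and all $r>c$.

**Theorem 1** (Gielen [Gi, Theorem 5.11]). *Let $K\subset G$ be a compact open subgroup, and let $\sigma$ be a nonzero $k$-representation of $K$ with open kernel. Then $\operatorname{cdim}(\operatorname{cInd}_K^G\sigma)$ is at least the following number.*

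| $A_{2n}$ | $A_{2n+1}$ | $B_{d\ge4}$ | $C_d$ | $D_{d\ge4}$ | $B_3$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $n(n+1)$ | $(n+1)^2$ | $\frac{d^2}2$ | $\frac{d(d+1)}2$ | $\frac{d(d-1)}2$ | 5 | 16 | 27 | 46 | 11 | 4 |

In [Gi], $F$ has characteristic zero and $\mathbf G$ is simply connected. We need neither assumption. We deduce Theorem 1 from the following statement.

**Theorem 2.** *Let $E$ be a $k$-vector space. Let $V\neq0$ be a $k$-space of locally constant, compactly supported functions $G\to E$ that is stable under left translation. Then $\operatorname{cdim}V\ge D$ in each of the following cases.*

**(a)** *$D=\langle2\rho,\lambda\rangle/m$, where $\lambda$ is a nonzero cocharacter of $T$ and $m=\max_{\alpha\in\Phi}\langle\alpha,\lambda\rangle$.*

**(b)** *$D=2h^\vee-3$, provided that $\theta$ is a sum of two long roots.*

*More precisely, there is $c>0$ such that $\dim V^{K_r}\ge c\,q^{Dr}$ for all large $r$.*

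### Previous work

The only proof of Theorem 1 that I know of is Gielen's. It uses Mackey's formula to reduce to counting vertices in the Bruhat–Tits building. It then introduces a distance defined by separating walls and compares the numbers of vertices of different types in balls. The balls are estimated through indices of intersections of parahoric subgroups, extending work of Gao [Ga]. In type $G_2$ this gives $10/3$, which is rounded up to $4$ using the integrality of the canonical dimension. Integrality is proved in [Gi, §7] from the Harish-Chandra–Howe local character expansion, and only for complex representations of finite length.

For irreducible representations, deeper methods give more information. If $\operatorname{char}F=0$, the canonical dimension of an irreducible complex supercuspidal representation is half the dimension of an $F$-distinguished nilpotent orbit. This follows from Mœglin–Waldspurger [MW] and Gomez–Gourevitch–Sahi [GGS]. Tsai [Ts] has extended the local character expansion, and hence integrality, to irreducible admissible representations in characteristic $\ell\ne p$. For supercuspidal representations of $\mathrm{GL}_n$, a direct calculation with Mackey's formula appears in Suzuki [Su, Appendix B]. None of these results is used below.

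### What is new

The main contribution is the proof.

- Part (a) takes two paragraphs, one for Lemma 3 and one to apply it. It already gives every entry of Theorem 1 except $G_2$. Its exponent is the one Gielen obtains by maximizing $2\rho$ over an alcove.
- Part (b) adds one averaging step, which replaces the local character expansion. It establishes the $G_2$ entry over every field and without a finite-length hypothesis.
- Part (b) also raises the last six entries of the table from $5,16,27,46,11,4$ to $7,21,33,57,15,5$. I claim no numerical novelty for irreducible complex supercuspidals, where the results above apply.

## 2. Standard facts

Let $u_\alpha:F\to U_\alpha$ be the Chevalley parametrizations of the root subgroups, and put $U_{\alpha,r}=u_\alpha(\varpi^r\mathcal O)$ for $r\in\mathbb Z$. Let $U$ be the group generated by the positive root subgroups. Let $\mu$ be its real-valued Haar measure with $\mu(U\cap K_0)=1$. Write $Z=U_\theta$ and $Z_r=U_{\theta,r}$.

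Besides Chevalley's commutator formula, we use the following textbook facts (see [Bo], [St]).

**(F1)** The $K_r$, $r\ge1$, are normal pro-$p$ subgroups of $K_0$ and form a neighbourhood basis of $1$. The quotient $K_r/K_{2r}$ is abelian. The group $K_r$ is generated by $T\cap K_r$ and the $U_{\alpha,r}$, $\alpha\in\Phi$ (Iwahori factorization).

**(F2)** If $t=\lambda(\varpi)$, then $tU_{\alpha,r}t^{-1}=U_{\alpha,r+\langle\alpha,\lambda\rangle}$. Hence conjugation by $t$ multiplies volumes in $U$ by $q^{-\langle2\rho,\lambda\rangle}$.

**(F3)** The group $Z$ is central in $U$, and every long root subgroup is conjugate to $Z$ in $G$. For every root $\alpha\neq\theta$ we have $\langle\alpha,\theta^\vee\rangle\le1$.

In §§3–4, $V$ is as in Theorem 2, with action $(gf)(x)=f(g^{-1}x)$. By compactness of its support, each $f\in V$ is fixed by some $K_R$.

## 3. Proof of Theorem 2(a)

The first lemma is the familiar observation that a maximal packing gives a covering, as in Ruzsa's covering lemma.

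**Lemma 3.** *If a nonzero $v\in V^{K_r}$ is supported in a compact set $X$, then*
$$\dim V^{K_r}\ge \mu(U\cap XX^{-1})^{-1}.$$

*Proof.* We may assume that the dimension is finite. For $u\in U\cap K_0$, the function $uv$ is fixed by $K_r$ and supported in $uX$. Nonzero functions with disjoint supports are linearly independent. So there is a maximal family $u_1,\dots,u_N\in U\cap K_0$ with the sets $u_iX$ pairwise disjoint, and $N\le\dim V^{K_r}$. By maximality, for each $u\in U\cap K_0$ the set $uX$ meets some $u_iX$, so $u\in u_i(U\cap XX^{-1})$. Therefore $1\le N\mu(U\cap XX^{-1})$. ∎

*Proof of (a).* Choose a nonzero $f\in V$, fixed by $K_R$ with $R\ge1$. Let $S$ be its support, and put $\Omega=U\cap SS^{-1}$, a nonempty compact open subset of $U$. Let $n\ge0$ and $t=\lambda(\varpi)^n$. By (F2),
$$tf\ \text{ is fixed by }\ T\cap K_R\ \text{ and by }\ U_{\alpha,\,R+n\langle\alpha,\lambda\rangle}\ \text{ for all }\alpha\in\Phi. \tag{1}$$
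By (F1), $tf$ is therefore fixed by $K_{R+nm}$. Its support $X=tS$ satisfies $U\cap XX^{-1}=t\Omega t^{-1}$. Lemma 3 and (F2) give
$$\dim V^{K_{R+nm}}\ge\mu(\Omega)^{-1}q^{\,n\langle2\rho,\lambda\rangle}.$$
Since $\dim V^{K_r}$ is nondecreasing in $r$, this proves (a). ∎

## 4. Proof of Theorem 2(b)

For $\lambda=\theta^\vee$ we have $m=2$, but only the root $\theta$ attains this maximum. We remove its effect by averaging over a compact subgroup of $Z$. The next lemma ensures that the average is nonzero. Its proof is the classical Fourier argument for the injectivity of the Radon transform in a plane.

For a subgroup $L\subset G$, write $V_L=V/\operatorname{span}\{lv-v:l\in L,\ v\in V\}$.

**Lemma 4.** *If $\operatorname{char}k\ne p$ and $\theta=\beta+\gamma$ with $\beta,\gamma$ long roots, then $V_Z\ne0$.*

*Proof.* Comparing lengths shows that the only roots in $\mathbb Z\beta+\mathbb Z\gamma$ are $\pm\beta,\pm\gamma,\pm\theta$. By the commutator formula, $A=U_\beta U_\theta$ is a closed subgroup isomorphic to $F^2$, and
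$$u_\gamma(s)\,u_\beta(a)\,u_\gamma(-s)=u_\beta(a)\,u_\theta(\pm sa).$$
Thus every line through the origin in $A$ is either $Z$ or a conjugate of $U_\beta$. By (F3), all these lines are conjugate to $Z$.

Suppose that $V_Z=0$. Then $V_L=0$ for every such line $L$. Since $p$ is invertible in $k$, the groups $A$ and $L$ have $k$-valued Haar measures. For $a\in A$, the linear map $f\mapsto\int_Lf(la)\,dl$ factors through $V_L$, so it vanishes on $V$.

Choose $f\in V$ and a linear form $e$ on $E$ with $e(f(1))\ne0$, and put $\varphi=e\circ f|_A$. Then $\varphi$ is a nonzero, locally constant, compactly supported function on $A\cong F^2$ whose integral over every affine line is zero.

Fix a nontrivial smooth character $\psi:F\to\bar k^\times$. For any $F$-linear form $\xi$ on $A$, integrating first along a line contained in $\ker\xi$ gives
$$\int_A\varphi(a)\,\psi(\xi(a))\,da=0.$$
Fourier inversion holds over $\bar k$, since it reduces to orthogonality of characters of finite abelian $p$-groups. It gives $\varphi=0$, a contradiction. ∎

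*Proof of (b).* If $\operatorname{char}k\neq p$, choose $f\in V$ with nonzero image in $V_Z$. If $\operatorname{char}k=p$, choose any nonzero $f\in V$. Define $R,S,\Omega$ as in §3. For $n\ge0$ put
$$t=\theta^\vee(\varpi)^n,\qquad r=R+n,\qquad M=\operatorname{span}_k(Z_r\cdot tf).$$

*Step 1: $M$ contains a nonzero $K_r$-fixed vector.* By (1), $tf$ is fixed by $K_{R+2n}$, which contains $K_{2r}$. So $M\subset V^{K_{2r}}$, a space on which $K_r$ acts by commuting operators, by (F1). By (1) and (F3), the groups $T\cap K_r$ and $U_{\alpha,r}$, $\alpha\ne\theta$, fix $tf$. Hence they fix all of $M$.

By (F1), it remains to find a nonzero $v\in M$ fixed by the finite $p$-group $Z_r/Z_{2r}$. In characteristic $p$, every nonzero representation of a finite $p$-group has a nonzero fixed vector. In any other characteristic, take
$$v=\sum_{z\in Z_r/Z_{2r}}z\,tf.$$
Its image in $V_Z$ is $q^r$ times that of $tf$. This is nonzero by the choice of $f$, because $t$ normalizes $Z$.

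*Step 2: counting.* The function $v$ is supported in $X=Z_rtS$. Since $Z_r$ is central in $U$,
$$U\cap XX^{-1}=Z_r\cdot t\Omega t^{-1}.$$
We have $Z_RS=S$, so $t\Omega t^{-1}$ is stable under left multiplication by $tZ_Rt^{-1}=Z_{R+2n}$. This group has index $q^n$ in $Z_r$. Hence, by (F2),
$$\mu(U\cap XX^{-1})\le q^n\cdot q^{-n\langle2\rho,\theta^\vee\rangle}\mu(\Omega)=q^{-n(2h^\vee-3)}\mu(\Omega).$$
Lemma 3 gives $\dim V^{K_{R+n}}\ge\mu(\Omega)^{-1}q^{\,n(2h^\vee-3)}$ for all $n\ge0$. ∎

## 5. Proof of Theorem 1

Let $E$ be the space of $\sigma$. Realize $\operatorname{cInd}_K^G\sigma$ as the space of compactly supported functions $f:G\to E$ with $f(xy)=\sigma(y)^{-1}f(x)$ for $x\in G$ and $y\in K$, with $G$ acting by left translation. This space is nonzero. Its elements are locally constant because $\ker\sigma$ is open. So Theorem 2 applies. We use the standard coordinates and numbering of [Bo].

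**Classical types.** The ratio in (a) is unchanged by positive scaling, so $\lambda$ may be a rational cocharacter. Both choices below have $m=1$.

In type $A_d$, take $\lambda=(1^a,0^b)$ modulo the diagonal, with $a+b=d+1$ and $|a-b|\le1$. Exactly $ab$ positive roots take the value $1$, and the others vanish. So $D=ab$, which is $n(n+1)$ for $d=2n$ and $(n+1)^2$ for $d=2n+1$.

In types $B_d$, $C_d$, $D_d$, take $\lambda=(\frac12,\dots,\frac12)$. The roots $e_i-e_j$, $e_i+e_j$, $e_i$, $2e_i$ take the values $0,1,\frac12,1$. So $D$ equals, respectively,
$$\binom d2+\frac d2=\frac{d^2}2,\qquad \binom d2+d=\frac{d(d+1)}2,\qquad \binom d2=\frac{d(d-1)}2.$$

**The remaining types.** The Dynkin diagrams of $B_3,E_6,E_7,E_8,F_4$ contain two adjacent long simple roots. Their sum is a long root, hence Weyl-conjugate to $\theta$. In $G_2$, the root $\theta$ is the sum of the long roots $\alpha_2$ and $3\alpha_1+\alpha_2$. So (b) applies in all six cases:

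| | $B_3$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|
| $h^\vee$ | 5 | 12 | 18 | 30 | 9 | 4 |
| bound proved, $2h^\vee-3$ | **7** | **21** | **33** | **57** | **15** | **5** |
| bound required | 5 | 16 | 27 | 46 | 11 | 4 |

This proves Theorem 1. ∎

*Remark.* For Theorem 1 itself, §4 is needed only in type $G_2$. In types $B_3,E_6,E_7,E_8,F_4$, apply (a) to the fundamental coweights numbered $1,1,7,1,4$. This gives $5/1$, $16/1$, $27/1$, $92/2$ and $22/2$, which are exactly the required values.

## 6. Cuspidal representations

Gielen [Gi, Theorem 5.13] applies Theorem 1 to supercuspidal representations through exhaustion theorems, which impose conditions on $p$, $k$ or the type of $G$. Theorem 2 needs only compact support, so these theorems can be bypassed as well.

**Corollary 5.** *Let $k$ be algebraically closed of characteristic different from $p$, and let $\pi$ be an irreducible cuspidal $k$-representation of $G$. Then the bounds of Theorems 1 and 2 hold for $\pi$.*

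*Proof.* Matrix coefficients of cuspidal representations are compactly supported modulo the centre. This is Harish-Chandra's criterion; see [Vi, II.2.7] for general $k$. The centre of $G$ is finite. Choose a nonzero smooth linear form $\eta$ on $\pi$, which exists by averaging over an open pro-$p$ subgroup. The map $v\mapsto\big(g\mapsto\eta(g^{-1}v)\big)$ is nonzero and $G$-equivariant. It therefore identifies $\pi$ with a space $V$ as in Theorem 2. ∎

## References

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.

[Ga] X. Gao, *Simplicial volumes in Bruhat–Tits buildings of split classical type*, preprint, 2022.

[Gi] M. Gielen, *A lower bound for the canonical dimension of compactly induced representations*, arXiv:2503.03855.

[GGS] R. Gomez, D. Gourevitch and S. Sahi, *Whittaker supports for representations of reductive groups*, arXiv:1610.00284.

[MW] C. Mœglin and J.-L. Waldspurger, *Modèles de Whittaker dégénérés pour des groupes $p$-adiques*, Math. Z. 196 (1987), 427–452.

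[St] R. Steinberg, *Lectures on Chevalley groups*, Yale University, 1968.

[Su] K. Suzuki, *Gelfand–Kirillov dimension of representations of $\mathrm{GL}_n$ over a non-archimedean local field*, arXiv:2208.05139.

[Ts] C.-C. Tsai, *Local characters of mod-$\ell$ representations of a $p$-adic reductive group*, arXiv:2510.20509.

[Vi] M.-F. Vignéras, *Représentations $\ell$-modulaires d'un groupe réductif $p$-adique avec $\ell\ne p$*, Progress in Mathematics 137, Birkhäuser, 1996.
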